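\documentclass{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{url}
\usepackage{thmtools}
\usepackage{thm-restate}

\declaretheorem[numberwithin=section]{theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{claim}{Claim}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\HJ}{\mathcal{O}}
\newcommand{\ATR}{\mathsf{ATR}}
\newcommand{\ACA}{\mathsf{ACA}}
\newcommand{\ZFC}{\mathsf{ZFC}}

\begin{document}

\title{Groundedness and jump hierarchies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03F35, 03D55; Secondary 03B30}

\begin{abstract}
Spector's work implies that the relation $\HJ^B \leq_H A$ on the reals is well-founded. Lutz and Walsh proved this in $\ACA_0$, using $\beta$-models and G\"odel's second incompleteness theorem. We give a short direct proof, also in $\ACA_0$, by applying Mirimanoff's paradox of the set of all grounded sets to codes for $\Sigma^1_1$ sets. The proof involves no models, no provability predicate, no recursion theorem and no comparison of ordinals. In $\ZFC$ the same argument works at every level of the analytical hierarchy.
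\end{abstract}

\maketitle

\section{Introduction}

In this paper we derive the well-foundedness of the hyperjump hierarchy from one of the paradoxes of naive set theory. Write $\HJ^B \leq_H A$ to mean that the hyperjump of $B$ exists and is hyperarithmetical in $A$. Our purpose is to give a simpler proof of the main theorem of Lutz and Walsh \cite{LW}:

\begin{restatable}[Spector; Lutz--Walsh]{theorem}{main}
\label{thm-main}
No sequence of reals $(A_n)_{n<\omega}$ satisfies $\HJ^{A_{n+1}} \leq_H A_n$ for all $n$. Moreover, this is provable in $\ACA_0$.
\end{restatable}

The first assertion comes from Spector's analysis of the ordinals $\omega_1^A$ \cite{Spector}. The second is due to Lutz and Walsh, whose proof was recently simplified by Suzuki and Yokoyama \cite{SY}. Both of these proofs in $\ACA_0$ build $\beta$-models from hyperjumps and then show that a certain theory proves its own consistency.

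Our proof can be summarized in a paragraph. Call a $\Sigma^1_1$ index together with an oracle a \emph{code}, and regard each code as defining a set of codes, its \emph{members}. Call a code \emph{grounded} if no infinite membership chain descends from it. Groundedness is $\Pi^1_1$. So if $\HJ^{A_{n+1}} \leq_H A_n$, the set of all grounded codes with oracle $A_{n+1}$ has a code $c_n$ with oracle $A_n$. Each $c_n$ is grounded, because all of its members are. But then each $c_{n+1}$ is a member of $c_n$, so $c_0$ is not grounded.

To run this argument in $\ACA_0$, one only has to check that the final chain exists as a set, and Kleene's basis theorem suffices for that. In $\ZFC$ the argument needs so little about $\Sigma^1_1$ that it also gives the following:

\begin{restatable}{theorem}{higher}
\label{thm-higher}
Let $k \geq 1$. No sequence of reals $(A_n)_{n<\omega}$ has the property that, for all $n$, every $\Pi^1_k(A_{n+1})$ subset of $\omega$ is $\Sigma^1_k(A_n)$.
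\end{restatable}

The paper is organized as follows. In \S\ref{related} we discuss the earlier proofs and the sources of our argument. In \S\ref{proof} we prove Theorem \ref{thm-main}, and in \S\ref{levels} we prove Theorem \ref{thm-higher}.

\section{Paradoxes \& Well-Foundedness}
\label{related}

\subsection{Well-foundedness via ordinals}

\leavevmode

The classical proof shows that $\HJ^B \leq_H A$ implies $\omega_1^B < \omega_1^A$ (see \cite{Spector} and \cite[Chapter II]{Sacks}). From $\HJ^B$ one computes the sum of all $B$-recursive well-orders, and $\Sigma^1_1$ bounding shows that this sum is shorter than some $A$-recursive well-order. The argument rests on comparing well-orders, and their comparability in general is equivalent to $\ATR_0$ \cite[\S V.6]{Simpson}. We keep one idea from this proof, that of collecting all the well-founded objects over $B$ into a single well-founded object over $A$. We never need to bound that object or compare it with another.

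\subsection{Well-foundedness via consistency proofs}

\leavevmode

Lutz and Walsh \cite{LW} adapt H.~Friedman's proof \cite{Friedman} of a theorem of Steel \cite{Steel}. Given a descending sequence, they build one coded $\beta$-model to make a family of descending sequences arithmetically definable, and a second to capture a member of that family. Thus $\ACA_0$ plus the existence of a descending sequence proves its own consistency, and so is inconsistent. Suzuki and Yokoyama \cite[\S3]{SY} streamline this by first ruling out descending sequences of coded $\beta$-models, by the same method, and then converting a descending sequence of hyperjumps into one of $\beta$-models.

Both proofs need the theorem that $\HJ^X$ computes a coded $\beta$-model containing $X$, a treatment of satisfaction and soundness for coded models inside $\ACA_0$, and the second incompleteness theorem. We replace the first of these by the basis theorem, which is a small special case of it, and we do without the other two.

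\subsection{Well-foundedness via groundedness}

\leavevmode

Mirimanoff \cite{Mirimanoff} observed that the set of all grounded sets would be grounded, hence a member of itself, hence not grounded. Zwicker's hypergame paradox \cite{Zwicker} has the same form. Zwicker, and then Bernardi and D'Agostino \cite{BD}, used this reasoning as a substitute for diagonalization; the latter authors apply it to the founded elements of recursively enumerable relations. Our proof spreads the paradox along a sequence, so that the loop $c \ni c$ becomes a chain $c_0 \ni c_1 \ni \cdots$. We also borrow from the proof of the Kunen--Martin theorem (see \cite[2G]{Moschovakis}) the device of recording a witness for each step of a chain.

Theorem \ref{thm-main} has a well-known analogue in choiceless set theory: there is no sequence of sets in which the power set of each $X_{n+1}$ injects into $X_n$. This is usually proved with Hartogs numbers, as in \cite{FKS}. Forster \cite{Forster} points to a proof by Hurkens, which we have not seen. We therefore claim no priority for the abstract pattern of our argument. Our contribution is its application to $\Sigma^1_1$ codes and the resulting proof in $\ACA_0$.

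\section{The Main Theorem}
\label{proof}

\subsection{Outline of proof}

\leavevmode

The proof has two parts. The first is the argument sketched in the introduction, which is already a complete proof that there are no descending sequences. It takes place in $\ACA_0$ except at the last step, where we choose a code and a witness for every $n$. The second part makes these choices arithmetically. All the relevant witnesses can be found recursively in a single hyperjump, so we may always take the one with the least index.

\subsection{Standard facts}

\leavevmode

Reals are subsets of $\omega$, identified with their characteristic functions, and a sequence of reals is coded by a single real. We write $\Phi_j$ for the $j^{\text{th}}$ Turing functional. A $\Sigma^1_1(X)$ or $\Pi^1_1(X)$ formula may have number parameters, but no set parameter other than $X$. A real is a \emph{$\Sigma^1_1(X)$ singleton} if it is the unique solution of a $\Sigma^1_1(X)$ formula. As in \cite[\S VIII.3]{Simpson}, $Y \leq_H X$ means that $Y$ is recursive in a jump hierarchy over $X$ along an $X$-recursive well-order; see Remark \ref{delta} for the $\Delta^1_1$ definition.

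We use three textbook facts. The first is the existence of a universal $\Sigma^1_1$ formula, which comes from Kleene's normal form theorem and a universal $\Pi^0_1$ formula \cite[\S\S V.1, VII.1]{Simpson}.

\begin{proposition}
\label{universal}
There is an arithmetic formula $\theta(e,X,i,Y,W)$ such that, for each $\Sigma^1_1$ formula $\varphi(X,i,Y)$, possibly with number parameters, $\ACA_0$ proves
\[
\exists e\, \forall X, i, Y\, \bigl(\varphi(X,i,Y) \leftrightarrow \exists W\, \theta(e,X,i,Y,W)\bigr).
\]
We call such an $e$ an \emph{index} for $\varphi$.
\end{proposition}

\begin{proposition}[$\ACA_0$; Kleene]
\label{kleene}
Suppose that $\HJ^X$ exists.
\begin{enumerate}
\item Every $\Sigma^1_1(X)$ or $\Pi^1_1(X)$ property of numbers defines a set, and this set is recursive in $\HJ^X$.
\item If a $\Sigma^1_1(X)$ formula holds of some real, then it holds of some real recursive in $\HJ^X$.
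\end{enumerate}
\end{proposition}

\begin{proof}
Part (1) is the completeness of the hyperjump, which is built into its definition in \cite[\S VII.1]{Simpson}. Part (2) is the basis theorem. By the normal form theorem, the solutions are the projections of the paths through an $X$-recursive tree. By (1), $\HJ^X$ computes the set of nodes that lie on a path, and hence computes the leftmost path.
\end{proof}

\begin{proposition}[$\ACA_0$]
\label{singleton}
If $Y \leq_T Z \leq_H X$, then $Y$ is a $\Sigma^1_1(X)$ singleton.
\end{proposition}

\begin{proof}
We have $Y = \Phi_j^J$ for some $j$ and some jump hierarchy $J$ over $X$ along an $X$-recursive well-order. Being a jump hierarchy over $X$ along this order is arithmetic in $X$. There is only one such hierarchy, since two of them cannot have a first level at which they differ. So $Y$ is the unique solution of ``$Y = \Phi_j^J$ for some such hierarchy $J$.''
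\end{proof}

\subsection{Proof of the main theorem}

\leavevmode

\begin{definition}
\label{codes}
A \emph{code over $X$} is a pair $(e,X)$ with $e \in \omega$. A code $d$ is a \emph{member} of a code $c$ if $\theta(c,d,W)$ holds for some $W$, which we call a \emph{witness}. A \emph{chain from $c$} is a sequence $(c_n,W_n)_{n<\omega}$ such that $c_0 = c$ and $\theta(c_n,c_{n+1},W_n)$ holds for all $n$. A code is \emph{grounded} if there is no chain from it.
\end{definition}

Being a chain from $c$ is an arithmetic condition, so groundedness is $\Pi^1_1$. If every member of $c$ is grounded then so is $c$, since deleting the first term of a chain from $c$ leaves a chain from a member of $c$.

\main*

\begin{proof}
Suppose that $A = (A_n)_{n<\omega}$ is such a sequence.

\begin{claim}
For each $n$ there is a grounded code over $A_n$ which has every grounded code over $A_{n+1}$ as a member.
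\end{claim}

Let $G = \{i : (i,A_{n+1}) \text{ is grounded}\}$. By Proposition \ref{kleene}(1), $G$ exists and $A_{n+1} \oplus G \leq_T \HJ^{A_{n+1}} \leq_H A_n$. So by Proposition \ref{singleton}, $A_{n+1} \oplus G$ is the unique solution $Z$ of some $\Sigma^1_1$ formula $\sigma(A_n,Z)$. Let $e$ be an index for
\[
\exists V\, \bigl(\sigma(X, Y \oplus V) \land i \in V\bigr).
\]
The members of $(e,A_n)$ are exactly the pairs $(i,A_{n+1})$ with $i \in G$, that is, the grounded codes over $A_{n+1}$. Since they are all grounded, so is $(e,A_n)$. This proves the claim.

\smallskip

For each $n$, choose a code $c_n = (e_n,A_n)$ as in the claim. Then $c_{n+1}$ is a grounded code over $A_{n+1}$, so it is a member of $c_n$. Choose a witness $W_n$. Now $(c_n,W_n)_{n<\omega}$ is a chain from the grounded code $c_0$, a contradiction.

\bigskip

\noindent\textbf{Making the choices in $\ACA_0$:}

\smallskip

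Only the existence of the sequence $(c_n,W_n)_{n<\omega}$ remains to be justified in $\ACA_0$. By discarding the first term of $A$ at the outset, we may assume that $H = \HJ^{A_0}$ exists.

\begin{claim}
Every $A_n$ is a $\Sigma^1_1(A_0)$ singleton.
\end{claim}

Write $Y \in S_p$ for ``$(0,Y)$ is a member of $(p,A_0)$,'' so that the $S_p$ enumerate the $\Sigma^1_1(A_0)$ classes of reals. We prove $\exists p\,(S_p = \{A_n\})$ by induction on $n$. This is an arithmetic induction: the set
\[
R = \{(p,m,b) : \exists Y\, (Y \in S_p \land Y(m) = b)\}
\]
exists by Proposition \ref{kleene}(1), and $S_p = \{A_n\}$ is equivalent to
\[
\forall m, b\, \bigl((p,m,b) \in R \leftrightarrow A_n(m) = b\bigr).
\]
For $n = 0$, use the formula $Y = A_0$. Now suppose $S_p = \{A_n\}$. Since $A_{n+1} \leq_T \HJ^{A_{n+1}} \leq_H A_n$, Proposition \ref{singleton} makes $A_{n+1}$ the unique solution of some $\Sigma^1_1$ formula $\tau(A_n,Y)$. It is then the unique solution of the $\Sigma^1_1(A_0)$ formula $\exists Z\,(Z \in S_p \land \tau(Z,Y))$. This proves the claim.

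\smallskip

It follows that any arithmetic condition $\psi(A_n,A_{n+1},W)$ on $W$ is $\Sigma^1_1(A_0)$, being equivalent to $\exists Y \in S_p\, \exists Z \in S_q\, \psi(Y,Z,W)$ for suitable $p$ and $q$. By Proposition \ref{kleene}(2), if it has a solution then it has one of the form $\Phi_j^H$. In particular, for all $n$, $e$ and $i$:
\begin{itemize}
\item[(i)] $(i,A_{n+1})$ is a member of $(e,A_n)$ if and only if some real $\Phi_j^H$ witnesses this;
\item[(ii)] $(e,A_n)$ is grounded if and only if no real $\Phi_j^H$ is a chain from it.
\end{itemize}
The right-hand sides are arithmetic formulas in $n,e,i$ with parameters $A$ and $H$. Let $e_n$ be least such that $c_n = (e_n,A_n)$ is as in the first claim, and let $W_n = \Phi_j^H$ for the least $j$ such that $\Phi_j^H$ is a real witnessing that $c_{n+1}$ is a member of $c_n$. By (i) and (ii), the sequence $(c_n,W_n)_{n<\omega}$ is arithmetically definable from $A$ and $H$, so it exists.
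\end{proof}

\begin{remark}
The proof does not presuppose that $\HJ^X \not\leq_H X$. That fact is the special case of a constant sequence, where the argument reduces to Mirimanoff's original one.
\end{remark}

\begin{remark}
\label{delta}
The theorem also holds in $\ACA_0$ if $Z \leq_H X$ is taken to mean that $Z$ is $\Delta^1_1(X)$. Once the first term is discarded, every $A_n$ has a hyperjump, so it is enough to verify Proposition \ref{singleton} when $\HJ^X$ exists. Let $Y = \Phi_j^Z$, and take an arithmetic $\psi$ such that $Z(m) = b \leftrightarrow \exists W\, \psi(m,b,X,W)$ for all $m$ and $b$. Taking least $\HJ^X$-indices, by Proposition \ref{kleene}(2), we obtain a sequence $(W_m)_{m<\omega}$ such that $\psi(m,Z(m),X,W_m)$ holds for all $m$. Hence $Y$ is the unique solution of
\[
\exists V\, \exists (W_m)_{m<\omega}\, \bigl(Y = \Phi_j^V \land \forall m\, \psi(m,V(m),X,W_m)\bigr).
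\]
\end{remark}

\section{Higher Jump Hierarchies}
\label{levels}

We now work in $\ZFC$, where the second part of the preceding proof is unnecessary. The first part needs only a universal set and the elementary closure properties of the pointclass.

\higher*

\begin{proof}
Take a $\Pi^1_{k-1}$ formula $\theta$ (arithmetic if $k = 1$) such that $\exists W\, \theta$ is a universal $\Sigma^1_k$ formula, and use it in Definition \ref{codes}. Groundedness is now $\Pi^1_k$. Given a sequence as in the statement, the set $G = \{i : (i,A_{n+1}) \text{ is grounded}\}$, the set $A_{n+1}$ and its complement are all $\Sigma^1_k(A_n)$. Hence so is the condition
\[
i \in G \land \forall m\, \bigl((m \in Y \land m \in A_{n+1}) \lor (m \notin Y \land m \notin A_{n+1})\bigr)
\]
on $(i,Y)$. So there is a code $c_n$ over $A_n$ whose members are exactly the grounded codes over $A_{n+1}$. Each $c_n$ is grounded, and therefore each $c_{n+1}$ is a member of $c_n$. Choosing witnesses gives a chain from $c_0$, a contradiction.
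\end{proof}

For the Turing jump the analogous statement is false: Harrison \cite{Harrison} showed that there are sequences with $A_{n+1}' \leq_T A_n$ for all $n$. Our argument breaks down there at its first step. Groundedness is $\Pi^1_1$-complete even for codes of recursively enumerable sets, so the Turing jump cannot compute the set $G$.

\end{document}
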